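# Single-sided permanent magnet arrays with field-free transport lanes for laser-free trapped-ion quantum computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permanent magnet arrays are presented which lie entirely beneath a surface ion trap and give a strong gradient while their field vanishes along the whole transport path. The basic design consists of three identical, uniformly magnetized prisms. With 1 T material at least 0.5 mm below the ion, it gives 179 T/m. A recent eighteen-magnet design with the same constraints gives 51 T/m, with field components of 50–55 G on the approach. The new gradient is transverse to the transport lane and becomes axial when the ion crystal is turned in the gate zone, where a typical ion pair sees less than 5 G from the array. The supremum of the mean gradient over all single-sided arrays with a field-free lane is shown to be $2B_r/\pi h$, for remanence $B_r$ and depth $h$. Finally, a periodic design is given whose field vanishes on every lane and junction of a square grid, with 210 T/m in each gate zone. All results are analytic and assume rigid magnetization.

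## 1 Introduction

A large trapped-ion processor must bring many different pairs of qubits together without disturbing their states. The Quantum Charge-Coupled Device (QCCD) does this by shuttling ions between the zones of a surface trap [1]. Its gates can be driven by microwaves if a static magnetic field gradient couples spin to motion, with an effective Lamb-Dicke parameter proportional to the gradient [2]. The qubits are then field sensitive, and any field met during transport adds a phase which depends on the timing and on drift of the source.

Wires buried in the chip can be switched off for transport, but a calculated gradient of 144 T/m requires 13 A [3]. Permanent magnets need no current. With magnets 0.35 mm below the ion, Kawai et al. measured 36 T/m and inferred about 100 T/m at another site [4]. Their field vanishes only at isolated points of the trap axis.

Peaks addressed the transport problem with two nine-magnet arrays, one below and one above the ion [5]. The remanence was at most 1 T and the lower array lay 0.5 mm below the ion. The optimized design has a reported gradient of 51 T/m at a field nil, which is approached from one side through about 55 G axially and 50 G vertically. An unoptimized version gives 90–99 T/m with larger offsets.

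Taylor-Burdett et al. have since simulated ferromagnetic cores at the same depth [6]. Their ring core gives 104.7 T/m, with a nil line normal to the chip. Their linear core gives 59.7 T/m, with a nil of finite length parallel to the chip. For transport they propose a switched version, which gives 70.5 T/m and dissipates 2.05 W at room temperature when on.

Here the nil is extended along the entire transport lane, so that no switching is needed. Several ingredients are known. A quadrupole which surrounds its axis has a nil line by symmetry [7], and single-sided field-free lines are used in magnetic particle imaging [8]. Transverse gradients have been used to couple ion spin and motion [9], and ion crystals are turned by DC electrodes in swap operations [10]. The remaining difficulty is that symmetry does not protect the nil line of a finite array placed on one side only, so an ion generally meets a field where the magnets end. The constructions below remove this end field exactly. No simulation or experiment is reported, and all new values follow from the formulas given.

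## 2 General design principles

The transport lane is the $z$-axis and $y$ is vertical. All material lies below the base-plane $y=-h$. It has a fixed polarization $\mathbf J=\mu_0\mathbf M$ with $|\mathbf J|\le B_r$, which is the usual analytic model for rare-earth magnets [7]. Numerical values use $h=0.5$ mm and $B_r=1$ T, as in [5]. That work also sets the nil 1.6 mm beyond the magnet edge for optical access. No such offset is imposed here, because nothing stands above the chip. Quoted fields exclude the uniform bias which defines the quantization axis.

Outside the material,

$$
\mathbf B=-\nabla\Phi,\qquad \Phi(\mathbf r)=\frac1{4\pi}\int\frac{\sigma(\mathbf r')}{|\mathbf r-\mathbf r'|}\,d^3r',\qquad \sigma=-\nabla\cdot\mathbf J, \tag{1}
$$

where $\sigma$ includes surface charges. Polar coordinates about the lane are defined by $x=\rho\sin\varphi$ and $y=-\rho\cos\varphi$.

### 2.1 Mirror symmetry

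An array will be called *odd* if $J_x$ is even in $x$ while $J_y$ and $J_z$ are odd. The potential is then odd in $x$, so $B_y=B_z=0$ on the lane, as in [4]. Taylor expansion about the lane gives

$$
\Phi=-b(z)\,x-G(z)\,xy+O(\rho^3)=-b\rho\sin\varphi+\tfrac12G\rho^2\sin2\varphi+O(\rho^3). \tag{2}
$$

Here $b=B_x$ is the remaining field on the lane, and $G=\partial_yB_x=\partial_xB_y$ is the gradient. With $R$ the distance from $\mathbf r'$ to $(0,0,z)$, equation (1) gives

$$
b(z)=-\frac1{4\pi}\int\frac{\sigma x'}{R^3}\,d^3r',\qquad G(z)=-\frac3{4\pi}\int\frac{\sigma x'y'}{R^5}\,d^3r'. \tag{3}
$$

### 2.2 Cancellation by rotated copies

Take any bounded odd magnet, with coefficients $b_0(z)$ and $G_0(z)$. Add two copies, rotated about the lane by $\pm60^\circ$ and with their polarization reversed. The total potential is

$$
\Phi_0(\rho,\varphi,z)-\Phi_0(\rho,\varphi-60^\circ,z)-\Phi_0(\rho,\varphi+60^\circ,z).
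$$

A term in $\sin m\varphi$ is thereby multiplied by $1-2\cos(m\pi/3)$. This factor is 0 for $m=1$ and 2 for $m=2$, so

$$
b(z)=0,\qquad G(z)=2G_0(z),\qquad \mathbf B=G(z)\,(y,x,0)+O(\rho^2) \tag{4}
$$

for every $z$. **All three field components vanish on the entire lane, and the gradient is doubled.** At each point of the lane, including those near the magnet ends, the three magnets supply equal field vectors at $120^\circ$ to one another. Selecting harmonics with rotated segments is the principle of Halbach's closed rings [7]. The arrangement used here fits within a half-space.

### 2.3 Graded slabs

Two later designs use the one-sided pattern of Mallinson [11], in the following form. Let $\psi=\sin(k_xx)\sin(k_zz+\alpha)$ and $\kappa^2=k_x^2+k_z^2$. In the slab $-h-t\le y\le-h$, set

$$
\mathbf J=c(\kappa)\,(\partial_x\psi,\ \kappa\psi,\ \partial_z\psi),\qquad c(\kappa)=\frac{e^{\kappa h}}{1-e^{-\kappa t}}. \tag{5}
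$$

The charges are $\pm c\kappa\psi$ on the two faces and $c\kappa^2\psi$ in the volume. A sheet of charge $\psi$ at height $y'$ has potential $\psi e^{-\kappa(y-y')}/2\kappa$ above it. The two faces together therefore contribute $\psi e^{-\kappa y}/2$, and the volume contributes the same. Also $|\mathbf J|^2=c^2[k_x^2\sin^2(k_zz+\alpha)+k_z^2\sin^2k_xx]$. Hence

$$
\Phi=\psi\,e^{-\kappa y}\quad(y>-h),\qquad |\mathbf J|\le\kappa\,c(\kappa). \tag{6}
$$

## 3 Three-prism design

The central magnet and both of its copies must lie below the base-plane. This confines the central magnet to a $60^\circ$ wedge with its apex at $(x,y)=(0,-2h)$. The tip of this wedge is filled with a prism occupying $|z|\le\ell$, whose cross-section is an equilateral triangle of side $a$. Table 1 specifies the array. The three pieces are identical and do not touch, and each is magnetized parallel to one side of its triangle.

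| Prism | Vertices $(x,y)$ | $\mathbf J/B_r$ |
|---|---|---|
| Center | $(0,-2h)$, $(\pm a/2,\,-2h-\sqrt3a/2)$ | $(1,0,0)$ |
| Right | $(\sqrt3h,-h)$, $(\sqrt3h+a,-h)$, $(\sqrt3h+a/2,\,-h-\sqrt3a/2)$ | $(-1/2,-\sqrt3/2,0)$ |
| Left | Those of the right prism with $x\to-x$ | $(-1/2,\sqrt3/2,0)$ |

*Table 1. Geometry of the three-prism array.*

Only the two sloping faces of the central prism are charged, with densities $\pm\sqrt3B_r/2$, and they contribute equally to (3). The positive face is parametrized by arc length $s$ as

$$
x'=\tfrac12(s-\sqrt3h),\qquad y'=-\tfrac12(\sqrt3s+h),\qquad s_1=\sqrt3h\le s\le s_2=\sqrt3h+a.
$$

On this face $\rho^2=s^2+h^2$ and $-4x'y'=\sqrt3(s^2-h^2)-2hs$. Including both faces and the factor of two in (4),

$$
G(0)=\frac{\sqrt3B_r}{8\pi}\int_{s_1}^{s_2}\!ds\int_{-\ell}^{\ell}\!dz'\;\frac{3[\sqrt3(s^2-h^2)-2hs]}{R^5},\qquad R^2=s^2+h^2+z'^2 .
$$

Since $1/R$ is harmonic in $(s,h,z')$, the integrand equals

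$$
\left[\sqrt3\,(2\partial_s^2+\partial_{z'}^2)-2\partial_s\partial_h\right]R^{-1}.
$$

With $D=(s^2+h^2+\ell^2)^{1/2}$, the required integrals are

$$
\int_{-\ell}^{\ell}\frac{dz'}{R^3}=\frac{2\ell}{\rho^2D},\qquad \int_{-\ell}^{\ell}\partial_{z'}^2R^{-1}\,dz'=-\frac{2\ell}{D^3},\qquad \int\frac{ds}{D^3}=\frac{s}{(h^2+\ell^2)D}.
$$

The gradient at the center of the gate zone is therefore

$$
G(0)=\frac{\sqrt3B_r}{4\pi}\,[F(s_1)-F(s_2)],\qquad F(s)=\frac\ell D\left[\frac{2(\sqrt3s-h)}{s^2+h^2}+\frac{\sqrt3s}{h^2+\ell^2}\right]. \tag{7}
$$

### 3.1 Parameter optimization

The nil line exists for every $a$ and $\ell$, so the gradient can be raised without any increase in the transport field. The prism dimensions and the crystal orientation are considered first, followed by more general magnetization patterns.

#### 3.1.1 Size of the prisms

Table 2 evaluates (7). The first design uses slightly less material than the roughly 8.5 mm³ of [5]. The second uses much more, but remains narrower than the 12.5 mm of that array. The second is taken as the reference design.

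| $a$ (mm) | $2\ell$ (mm) | Width (mm) | Volume (mm³) | $F(s_1)$ (mm⁻¹) | $F(s_2)$ (mm⁻¹) | $G(0)$ (T/m) |
|---|---|---|---|---|---|---|
| 2 | 1.6 | 5.7 | 8.3 | 2.302 | 1.759 | 75 |
| 5 | 6 | 11.7 | 195 | 2.051 | 0.752 | **179** |
| 5 | 10 | 11.7 | 325 | 2.019 | 0.621 | 193 |
| ∞ | ∞ | – | – | 2 | 0 | 276 |

*Table 2. Gradient of the three-prism array.*

#### 3.1.2 Orientation of the ion crystal

A field which vanishes along a lane has no derivative along that lane. Gates and frequency addressing, however, use the gradient along the crystal axis. This is the axis of weakest confinement, and it need not follow the lane.

The usual pseudopotential approximation is made, with RF confinement $\frac12m\omega_r^2(x^2+y^2)$. The DC electrodes are assumed to control the static curvature in the gate zone, as in swap operations [10]. For $\mathbf e=(\sin\theta,0,\cos\theta)$, choose the total potential

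$$
U=\tfrac12m\left[\nu^2(\mathbf e\cdot\mathbf r)^2+\nu_\perp^2|\mathbf e\times\mathbf r|^2\right],\qquad \nu^2+2\nu_\perp^2=2\omega_r^2,\qquad \nu<\nu_\perp .
$$

The condition on the frequencies makes the static part of $U$ satisfy Laplace's equation. Two ions of charge $Q$ then sit at $\pm\frac d2\mathbf e$, where $d^3=Q^2/(2\pi\epsilon_0m\nu^2)$.

Apply a vertical bias $B_0>Gd/2$. By (4), the field magnitude is $B_0+Gx$ to first order in the displacement. The gradient along the crystal and the array field at the ions are

$$
G_{\rm axial}=G\sin\theta,\qquad \mathbf B=\pm\tfrac12Gd\sin\theta\;\hat{\mathbf y}, \tag{8}
$$

with corrections smaller by a factor of order $d/h$.

The ions travel with $\theta=0$, so the array exerts no Lorentz force and adds no phase at their equilibrium positions. In the gate zone the crystal is turned in the plane of the chip to $\theta=90^\circ$, where the full gradient is axial. The field in (8) is the least possible in any design. Two ions in an axial gradient see fields differing by $G_{\rm axial}d$, so one of them must be at least $G_{\rm axial}d/2$ from the bias.

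For $^{171}$Yb$^+$ at $\nu/2\pi=500$ kHz, the spacing is $d=5.5$ µm. The largest array field at the ions over the whole cycle of transport, rotation and gate is then 4.9 G.

Turning the crystal moves the ions off the RF null. In a symmetric trap with Mathieu parameter $q=0.1$ and a 28 MHz drive, $\omega_r/2\pi\approx1$ MHz and the micromotion amplitude is $qd/4=0.14$ µm. A transition of sensitivity 14 GHz/T then acquires a modulation index of 0.012. Alternatively, the crystal can remain on the RF null and be coupled through a transverse mode [9], without frequency addressing.

#### 3.1.3 Magnetization pattern

The best gradient available from an arbitrary pattern can be found exactly. For an array within $|z|\le\ell$, define the mean gradient

$$
\bar G=\frac1{2\ell}\int_{-\infty}^{\infty}\partial_yB_x(0,0,z)\,dz .
$$

Every array below the base-plane satisfies

$$
|\bar G|\le\frac{2B_r}{\pi h}\approx1273\ \text{T/m}, \tag{9}
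$$

and **bounded arrays with an exact nil line come arbitrarily close to this value.** Requiring a field-free lane therefore does not lower the limit.

The upper bound follows from the standard pointwise optimization [7, 12]. The field integrated over $z$ is the two-dimensional field of the pattern $\int(J_x,J_y)\,dz$, whose magnitude is at most $2\ell B_r$. For a two-dimensional pattern, integrating (3) over $z'$ and then by parts gives

$$
b=-\frac1{2\pi}\int\frac{J_x\cos2\varphi+J_y\sin2\varphi}{\rho^2}\,dA,\qquad G=\frac1\pi\int\frac{J_x\cos3\varphi+J_y\sin3\varphi}{\rho^3}\,dA. \tag{10}
$$

Since $\int_{y<-h}\rho^{-3}dA=2/h$, inequality (9) follows.

An array which approaches the bound with an exact nil line is built in three steps. Fix a small $\delta>0$.

*Cross-section.* Take $\mathbf J=(1-\delta)B_r(\cos3\varphi,\sin3\varphi,0)$ on the region $y\le-(1+\delta)h$, $\rho\le h/\delta$. This pattern is odd. By (10), its gradient is $(1-O(\delta))\,2B_r/\pi h$.

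*Removal of the field and the net moment.* Add material in the sector $|\varphi|\le\pi/4$, beyond $\rho=h/\delta$. A uniform polarization $j\hat{\mathbf x}$ between radii $r_1$ and $r_2$ adds $-(j/2\pi)\ln(r_2/r_1)$ to $b$. One such piece with $|j|=(1-\delta)B_r$ therefore cancels $b$.

Further out, place $-j'\hat{\mathbf x}$ between $r$ and $2r$, and $j'\hat{\mathbf x}$ between $2r$ and $4r$. This pair adds nothing to $b$ and has moment $9\pi j'r^2/4$ per unit length. For large $r$ it cancels the net moment with $|j'|\le(1-\delta)B_r$. By (10), all the added material changes $G$ by at most $\delta B_r/2h$. Call the resulting odd pattern $\mathbf J^0$ and its charge $\sigma^0$.

*Termination of the ends.* Let $f(\rho)\sin\varphi$ be the first angular harmonic of the potential of $\mathbf J^0$. The function $f$ is bounded. It vanishes for $\rho\le(1+\delta)h$ because $b=0$, and beyond the outermost radius because the net moment is zero.

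Choose a bounded odd function $w(\varphi)$, supported where $\cos\varphi\ge1/(1+\delta)$, whose $\sin\varphi$ Fourier coefficient is 1. Choose a smooth taper $0\le\chi(z)\le1$, equal to 1 for $|z|\le\ell-\Lambda$ and to 0 for $|z|\ge\ell$, with $|\chi'|\le2/\Lambda$. Set

$$
\mathbf J=\chi(z)\,\mathbf J^0+\chi'(z)f(\rho)w(\varphi)\,\hat{\mathbf z}. \tag{11}
$$

This array is bounded, odd and below the base-plane. For a sufficiently large $\Lambda$, independent of $\ell$, the second term is smaller than $\delta B_r$, so $|\mathbf J|\le B_r$.

The charge of (11) is $\chi\sigma^0-\chi''fw$. Its $\sin\varphi$ harmonic is

$$
-\chi\,\nabla_\perp^2(f\sin\varphi)-\chi''f\sin\varphi=-\nabla^2(\chi f\sin\varphi).
$$

By (3), only this harmonic contributes to $b(z)$. Its potential is the compactly supported function $\chi f\sin\varphi$, which vanishes near the lane. Hence $b(z)=0$ for all $z$.

Finally, $\bar G$ equals the gradient of $\mathbf J^0$ multiplied by $(2\ell)^{-1}\int\chi\,dz\ge1-\Lambda/\ell$. Taking $\delta$ small and then $\ell$ large proves the claim. The arrays which approach (9) are large and graded, and serve to establish the limit rather than as fabrication proposals.

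#### 3.1.4 Gradient along the lane

If the gradient must point along the lane, some approach field is unavoidable. The figures of [5] can still be improved in that setting, though by a much smaller margin.

By (6), the slab mode $\psi=-k_x^{-1}\sin(k_xx)\cos(k_zz)$ is odd and gives $b=\cos k_zz$. Take $k_x=3$ mm⁻¹ and $t=2$ mm. Superpose these modes up to $K=7$ mm⁻¹ using the Kaiser–Bessel transform pair [13]:

$$
b(z)=\frac AK\int_0^KI_0\!\left(2\sqrt{1-k_z^2/K^2}\right)\cos(k_zz)\,dk_z=A\,\frac{\sin v}{v},\qquad v=\sqrt{K^2z^2-4}.
$$

All three components vanish at $v=\pi$, where $|b'|=AK\sqrt{\pi^2+4}/\pi^2$. On the approach, $v\ge\pi$ and so $|b|\le0.218A$. The choice $A=21.5$ mT gives 56.8 T/m along the lane, with a total approach field below 47 G.

It remains to check the remanence. With $W=\kappa e^{\kappa h}/k_x$, equation (6) gives

$$
|\mathbf J|\le\frac{A}{K(1-e^{-6})}\int_0^KI_0\,W\,dk_z .
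$$

The two factors take the following values, rounded up.

| $k_z$ (mm⁻¹) | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $I_0$ | 2.280 | 2.248 | 2.153 | 1.999 | 1.796 | 1.554 | 1.284 | 1 |
| $W$ | 4.49 | 5.13 | 7.30 | 11.80 | 20.31 | 35.9 | 64.0 | 114.4 |

The factor $I_0$ decreases with $k_z$, and $W$ is convex. On each interval the integral is thus at most the left value of $I_0$ times the trapezoidal value for $W$. These terms sum to less than 321 mm⁻¹, so $|\mathbf J|<0.99$ T.

A finite slab suffices. The polarization tends to zero as $|z|\to\infty$, uniformly in $x$, and the dipole kernel and its derivative are integrable over the slab. A large symmetric truncation therefore changes $b$ and $b'$ by a uniformly small amount, and the simple zero persists.

#### 3.1.5 Result of parameter optimizations

Table 3 compares the designs with earlier calculated values, taken as reported. At equal trap frequency, the reference design raises the effective Lamb-Dicke parameter by a factor of 3.5 over the optimized array of [5]. The spin-spin coupling is quadratic in the gradient and rises by a factor of 12.

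| Design | Gradient (T/m) | Field on the transport path | Drive |
|---|---|---|---|
| Dual array [5] | 51 | About 55 G axial, 50 G vertical | None |
| Static ring core [6] | 104.7 | Nil crossed at a point | None |
| Switched core [6] | 70.5 | 0.31 T/m residual gradient when off | 2.5 A |
| Buried wires [3] | 144 | Zero when off | 13 A |
| Slab, gradient along the lane | 56.8 | Below 47 G in total | None |
| Three prisms, 8.3 mm³ | 75 | Zero | None |
| **Three prisms, reference** | **179** | **Zero** | None |
| **Periodic grid (section 5)** | **210** | **Zero on all lanes** | None |

*Table 3. Comparison of gradient sources. All magnets and cores have $h=0.5$ mm. In the last three rows the gradient is axial after the crystal is turned.*

## 4 Mounting structure

The prisms can be held in a single non-magnetic block, with the upper faces of the outer pair flush with the surface which carries the chip. No upper mount is needed. The residual field of a real assembly will be set by its errors, which are bounded here for the reference design.

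### 4.1 Matching of the prisms

The argument of section 2.2 holds for any odd magnet. The nil line is therefore unaffected by a common change in remanence, such as that caused by a uniform temperature drift. It also survives identical symmetric chamfers, and the demagnetization of each prism by its own field.

Suppose instead that each remanence differs from a common value by a fraction of at most $\varepsilon$. The three field vectors lie at $120^\circ$, so the residual is at most $2\varepsilon|b_0(z)|$. The integrand for $b_0$ in (3) has one sign, and its integral over $z'$ is largest at $z=0$. Thus

$$
|b_0(z)|\le\frac{\sqrt3B_r}{4\pi}\int_{s_1}^{s_2}\frac{(s-\sqrt3h)\,\ell}{\rho^2D}\,ds=\frac{\sqrt3B_r}{4\pi}\left[\operatorname{arsinh}\frac\ell\rho+\sqrt3\arctan\frac{s\ell}{hD}\right]_{s_2}^{s_1}\approx97\ \text{mT}.
$$

Matching the remanences to $\pm0.5\%$ keeps this residual below 10 G on the whole lane.

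For an arbitrary error $\delta\mathbf J$, a volume element contributes at most $|\delta\mathbf J|\,dV/2\pi R^3$, and $\int R^{-3}dz'\le2/\rho^2$. Over one triangle, with depth $\eta$ in millimeters,

$$
\int\frac{dA}{\rho^2}\le\frac2{\sqrt3}\int_1^{1+5\sqrt3/2}\frac{\eta-1}{\eta^2}\,d\eta<1 .
$$

Hence $|\delta\mathbf B|<(3/\pi)\max|\delta\mathbf J|$ on the lane, which is under 10 G per millitesla of error in the worst case. Errors in the magnetization direction enter through this bound. So does the polarization which each prism induces in its neighbors when the recoil permeability exceeds unity. That contribution has not been evaluated here.

### 4.2 Alignment to the trap

A shift of the block along the lane leaves the nil line in place. A transverse shift gives 1.8 G per micrometer in the gate zone, by (4). Alignment to 5 µm therefore limits the offset there to 9 G. Kawai et al. found shifts of tens of micrometers after gluing and suggested a movable magnet stage [4]. Such an adjustment would be appropriate here.

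## 5 Field-free lanes in a scalable architecture concept

By superposition, any number of three-prism units can share one lane, and ions can pass through all of them in either direction. A unit does produce a field on other lanes. A grid of x-junctions such as that of Lekitsch et al. [1] therefore needs a design which cancels on every lane at once.

Let the lanes be the lines $x=nP$ and $z=nP$ in the plane $y=0$, for all integers $n$. Write $k=\pi/P$, $X=kx$, $Z=kz$ and $\kappa=\sqrt2k$, and consider

$$
\Phi=A\left[49\sin X\sin Z\,e^{-\kappa y}-7(\sin7X\sin Z+\sin X\sin7Z)\,e^{-5\kappa y}+\sin7X\sin7Z\,e^{-7\kappa y}\right]. \tag{12}
$$

Each term has the form (6), since $\sqrt{1+49}=5\sqrt2$ and $\sqrt{49+49}=7\sqrt2$. The potential is thus produced by a single slab carrying the sum of four patterns (5).

On the planes $x=nP$ the potential vanishes identically, so $B_y=B_z=0$ there. At the ion height it factorizes:

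$$
\Phi(x,0,z)=A\,S(X)S(Z),\qquad S(X)=7\sin X-\sin7X .
$$

Since $S'(n\pi)=0$, the component $B_x$ also vanishes on the lanes $x=nP$. Exchanging $x$ and $z$ gives the same result for the other lanes. **The field is zero on every lane and at every junction of the grid.**

Near the lane $x=0$ the field has the form (4), with

$$
G(z)=-\partial_x\partial_y\Phi=-14Ak\kappa\,(14\sin Z-\sin7Z).
$$

The gradient vanishes at the junctions and has magnitude $210Ak\kappa$ midway between them. The other lanes are the same up to sign. A single vertical bias serves gate zones on lanes of both directions.

By (6) and the triangle inequality,

$$
|\mathbf J|\le7A\kappa\,[7c(\kappa)+10c(5\kappa)+c(7\kappa)].
$$

Choosing $A$ so that the right side equals $B_r$ gives, at the middle of every edge of the grid,

$$
|G|=\frac{30\pi B_r}{P\,[7c(\kappa)+10c(5\kappa)+c(7\kappa)]}. \tag{13}
$$

For a slab of thickness $t=5$ mm and a pitch $P=10$ mm, the three values of $c$ are 1.401, 3.037 and 4.735, so $|G|=210$ T/m. For $P=5$ mm they are 1.578, 9.221 and 22.42, so $|G|=150$ T/m.

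In the layout of [5], gate zones occupy the outer arms of a module and ions are routed around them. Here every edge can hold a gate zone while remaining open to through traffic, and the fields of all neighboring zones are already included in (12). The exact statement applies to the infinite periodic slab. A finite processor would need a border of magnetized material, and the graded pattern would have to be approximated in manufacture.

## 6 Conclusion

Three identical prisms beneath a surface trap give 179 T/m with no field anywhere on the transport lane. The optimized array of [5], at the same remanence and depth, gives 51 T/m with approach components of 50–55 G. The new gradient also exceeds those reported for static and switched ferromagnetic cores [6] and for buried wires [3]. A periodic slab extends the cancellation to a complete x-junction grid at 210 T/m, and $2B_r/\pi h$ is the sharp limit on the mean gradient for a single field-free lane.

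The large gains require either turning the crystal or using a transverse mode. With the gradient along the lane, the improvement obtained is smaller: 56.8 T/m with less than 47 G. The cancellations are exact for rigid, ideally placed magnets. The residual field of a manufactured array, and the gate fidelity of a turned crystal, remain to be measured.
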